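# The minimax regret of adversarial multiplayer bandits without collision information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the adversarial multiplayer bandit problem, $m$ players repeatedly choose among $K$ arms. Players who collide receive zero and are not told that they collided. The best known regret bound is $O(m^{3/2}\sqrt{KT}\log^2(KmT))$, for labeled players. We show that identical players, with no shared randomness, can achieve $(1+\varepsilon)\sqrt{2m(K-m)T}+\mathrm{poly}(K,1/\varepsilon)\log^3T$. For all $2\le m<K$, once $T$ exceeds a fixed polynomial in $K$, we determine the minimax regret up to an absolute constant: it is that of a centralized learner. When $K-m=o(K)$ we also determine the leading constant. A variant has polylogarithmic regret on stochastic instances.

## 1. Problem and results

Let $2\le m<K$, $T\ge2$ and $k=K-m$. An oblivious adversary, who knows the players' programs, fixes rewards $r_1,\dots,r_T\in[0,1]^K$. In round $t$, player $j$ chooses an arm $A_{t,j}$ and observes only
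$$Y_{t,j}=r_t(A_{t,j})\,\mathbf 1\{A_{t,j'}\ne A_{t,j}\text{ for all }j'\ne j\}.$$
The players know $m,K,T$ and the round number. They have independent private randomness and no communication channel. The regret is
$$R_T=\max_{|S|=m}\sum_t\sum_{i\in S}r_t(i)-\mathbb E\sum_{t,j}Y_{t,j}.$$
A protocol is *symmetric* if all players run the same program, so that they have no labels.

### Previous results

A centralized learner, who chooses $m$ distinct arms and sees their rewards, can simulate any protocol. For large $T$ its minimax regret has order $\sqrt{mKT}$ if $m\le K/2$, and order $k\sqrt{T\log(K/k)}$ otherwise [ABL, KWK, LKLS, ZLW].

When collisions are announced, Alatur, Levy and Krause [ALK] obtained regret of order $T^{2/3}$. Bubeck, Li, Peres and Sellke [BLPS] obtained $\tilde O(K^2\sqrt T)$ for two players with announced collisions, and $\tilde O(mK^{3/2}T^{1-1/(2m)})$ in our model.

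The state of the art is due to Gan [Gan], who proved for labeled players that
$$R_T=O\big(m^{3/2}\sqrt{KT}\,\log^2(KmT)\big).$$
Gan asks whether the factor $m$ above the centralized rate is necessary, and whether the factor $\log^2(KmT)$ is. Gan also asks whether the players can be unlabeled, whether the horizon can be unknown, and whether the same protocol can have logarithmic regret on stochastic instances.

### New results

Put
$$\mathcal R=\min\Big\{\sqrt{2mkT},\ k\sqrt{\tfrac T2\log\tfrac{eK}{k}}\Big\},\qquad B=m^{10}K^6\log^3T.$$
All implied constants are absolute.

**Theorem 1.** For every $\varepsilon\in(0,1]$ there is a symmetric protocol such that, for all reward sequences,
$$R_T\le(1+\varepsilon)\mathcal R+O(B/\varepsilon^4).$$

**Corollary 2.** Let $T\ge K^{33}$. With or without labels, shared randomness or collision information, the minimax regret is
$$\Theta\big(\sqrt{mKT}\big)\ \text{ if } m\le K/2,\qquad \Theta\big(k\sqrt{T\log(K/k)}\big)\ \text{ if }m>K/2.$$
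As $K/k\to\infty$, it equals $(1+o(1))\,k\sqrt{(T/2)\log(K/k)}$.

**Theorem 3.** There is a symmetric protocol with both of the following properties.

1. For all reward sequences, $R_T=O(\sqrt{mkT}+B)$.
2. Suppose the $r_t$ are i.i.d., and the $m$-th and $(m+1)$-st largest means differ by $\Delta>0$. Then the expected regret against the $m$ arms of largest mean is $O(K\Delta^{-1}\log T+B)$.

So for long horizons neither extra factor is necessary, and labels are not needed. An unknown horizon is handled by restarting on blocks of lengths $2,4,8,\dots$. This gives $O(\mathcal R+B\log T)$, since an unfinished block can be padded with zero rewards.

The results have three limitations. The term $B$ is large, so Gan's bound remains better for short horizons. The stochastic bound contains $\log^3T$, so it answers Gan's last question only up to that power. Finally, as in [Gan], the program contains a fixed table obtained by the probabilistic method, and we make no claim about running time.

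### Method

We start from the idea of *information embedding on actions*, due to Ahmadi, Asnani, Simeone and Permuter [AASP]. Actions chosen to acquire information can also carry a message, by binning, to a party that sees only a function of them. In their block-Markov scheme, the actions of one block describe the next block.

Here the actions are arm choices, and the observed function is another player's reward. We embed messages in the same random assignment that is used for learning, and the end of each epoch describes the next epoch. Listening is therefore free, and a leader can call a meeting at any time.

The main new step makes these meetings pay for themselves. The common sampling distribution is frozen during an epoch. The leader alone reproduces, in expectation, the first-order correction that a centralized learner would make, and overshoots it by a factor $1+4\varepsilon$. If the rewards drift enough to require an early meeting, the overshoot has already earned more than the meeting costs.

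Several tools are borrowed.

- Signalling by collisions appears in [BP]. Random parity checks, charging delays to rewards, and replying to a list of candidate identifiers appear in [Gan].
- Replacing shared randomness by an index into a table follows [Ahl, New, BLPS, Gan].
- The learner uses an added log-barrier [BCL], centered estimates [ZL] and an optimistic bonus [ACFS]. Section 5 uses the self-bounding argument as in [ZLW].

Sections 3–5 assume labels and shared randomness. Section 6 removes both.

## 2. Preliminaries

**Binary rewards.** Each player replaces its observation $Y$ by a private Bernoulli$(Y)$ bit. At most one player observes any entry $r_t(i)$, so this amounts to playing on a random binary array with mean $r$. The expected reward is unchanged, and the expected benchmark can only increase. The i.i.d. property is also preserved. We therefore assume $r_t\in\{0,1\}^K$.

**Concentration.** We use Bernstein's inequality in Euclidean space [Pin]. If martingale differences satisfy $|X_t|\le c$ and $\sum_t\mathbb E[|X_t|^2\mid\mathcal F_{t-1}]\le\sigma^2$, then
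$$\Pr\Big(\max_n\Big|\sum_{t\le n}X_t\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2\sigma^2+2ca/3}\Big).\tag{1}$$
We also use McDiarmid's inequality. A function of independent variables with bounded differences $c_i$ deviates from its mean by $a$, in a given direction, with probability at most $\exp(-2a^2/\sum c_i^2)$.

**Parameters.** Let $\varepsilon\le1/10$, and let $C$ be a large absolute constant. Messages will have $\ell=O(K\log T)$ bits. Set
$$h=\ell+\lceil5\log_2T\rceil,\qquad W=16m^4h,\qquad \kappa=1+4\varepsilon,\qquad\gamma=\frac1{KT},$$
$$\theta^2=\frac{CmKW\log T}{\varepsilon^2},\qquad \sqrt\beta=\frac{16mK\theta}{\varepsilon}.$$
Then $\beta K\log T=O(m^7K^5\varepsilon^{-4}\log^3T)=O(B/\varepsilon^4)$.

Since $R_T\le mT$, we may assume that $T$ exceeds a large constant times $B/(m\varepsilon^4)$. In particular, $T$ is large and $mK,\ KW,\ \beta\le T$.

**The potential.** Let $\phi$ be one of
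$$\phi_1(a)=\sqrt{a(1-a)},\qquad\phi_2(a)=-a\log a-(1-a)\log(1-a),$$
and put $f(x)=\sum_i\phi(x_i)$. For $\lambda\ge1$ define
$$\psi(a)=-\lambda\phi(a)-\beta\log(a-\gamma)-\beta\log(1-a),\qquad\Psi(x)=\sum_i\psi(x_i),$$
$$\mathcal X=\Big\{x\in(\gamma,1)^K:\sum_ix_i=m\Big\},\qquad\Phi(G)=\max_{x\in\mathcal X}\big(\langle x,G\rangle-\Psi(x)\big).$$
The maximizer $x(G)$ is unique, and $x(0)=(m/K)\mathbf1$.

Put $z(a)=\min(a-\gamma,1-a)$. Each of the three convex summands of $\psi$ satisfies the first inequality below, and the barrier terms give the second:
$$|\psi'''|\le2\psi''/z,\qquad\psi''\ge\beta/z^2.\tag2$$

At $x=x(G)$, write $z_i=z(x_i)$ and $w_i=1/\psi''(x_i)\le z_i^2/\beta$. Define
$$H=\operatorname{diag}(w)-\frac{ww^\top}{\sum_iw_i},\qquad c_{ii'}=\frac{w_iw_{i'}}{\sum_lw_l}.$$
Then $H\mathbf1=0$, and $H$ defines the seminorm
$$\|v\|^2=v^\top Hv=\min_{a\in\mathbb R}\sum_iw_i(v_i-a)^2=\sum_{i<i'}c_{ii'}(v_i-v_{i'})^2.$$
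Since $-\phi_1''=1/(4\phi_1^3)$ and $-\phi_2''(a)=1/(a(1-a))$, we have
$$\sum_i\frac{w_i}{x_i}\le V:=\begin{cases}4f(x)/\lambda&\text{if }\phi=\phi_1,\\ k/\lambda&\text{if }\phi=\phi_2.\end{cases}\tag3$$
In both cases $V\le2K$.

**Lemma 4.** Suppose $\|v\|\le6\theta$. For $y\in\mathcal X$ let
$$J_v(y)=\langle y,G+v\rangle-\Psi(y)-\Phi(G)-\langle x,v\rangle.$$
Then $J_v(y)\ge0$ implies $|y_i-x_i|\le z_i$ for all $i$. Moreover,
$$\Phi(G+v)\le\Phi(G)+\langle x,v\rangle+\tfrac{1+\varepsilon}2\|v\|^2.$$

*Proof.* By optimality of $x$, the vector $G-\nabla\Psi(x)$ is a multiple of $\mathbf 1$. Hence
$$J_v(y)=\langle y-x,v\rangle-\big[\Psi(y)-\Psi(x)-\langle\nabla\Psi(x),y-x\rangle\big].$$
Let $\rho^2=\sum_i(y_i-x_i)^2/w_i$ and $\rho_0=\varepsilon\sqrt\beta/4$. Since $mK\ge6$, we have $\|v\|\le\rho_0/4$.

Suppose $\rho\le\rho_0$. Then $|y_i-x_i|\le\varepsilon z_i/4$. Integrating the first inequality of (2) shows that, between $x_i$ and $y_i$,
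$$\psi''\ge\frac{(1-\varepsilon/4)^2}{w_i}\ge\frac1{(1+\varepsilon)w_i}.$$
Because $y-x\perp\mathbf1$, Cauchy–Schwarz gives
$$J_v(y)\le\rho\|v\|-\frac{\rho^2}{2(1+\varepsilon)}\le\frac{1+\varepsilon}2\|v\|^2.$$
The middle expression is negative at $\rho=\rho_0$. As $J_v$ is concave and $J_v(x)=0$, it is negative whenever $\rho\ge\rho_0$. Both claims follow. ∎

## 3. The protocol with labels and shared randomness

Player 1 is the *leader*, and the others are *followers*. Play is divided into epochs. Each epoch has a common state $G$, initially $0$, and uses $x=x(G)$. It consists of a learning phase followed by an exchange.

The leader may begin the first epoch in any round, and the followers need not know which. Until then they play their assigned arms for epoch 1. In Sections 3–5, regret is counted from the leader's first round.

### The shared tape

For each round, a shared random *tape* supplies the following independent objects:

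- a type: *ordinary*, *test* or *steering*, with probabilities $1-2\varepsilon$, $\varepsilon$ and $\varepsilon$;
- two assignment seeds, one for even epochs and one for odd epochs;
- a uniform *link* among the $2(m-1)$ directed pairs $1\to j$ and $j\to1$;
- a uniform affine map $g_t:\mathbb F_2^\ell\to\mathbb F_2$.

A seed turns $x$ into an assignment by systematic sampling [Mad]. Order the arms uniformly at random, and lay consecutive intervals of lengths $x_i$ on $[0,m)$. For a uniform $U\in[0,1)$, select the arms whose intervals contain $U,U+1,\dots,U+m-1$. Assign these $m$ distinct arms to the players by a uniform bijection.

Each player is assigned arm $i$ with probability $x_i/m$. A player plays its assigned arm unless stated otherwise.

### Learning phase

Number the rounds of the epoch $1,2,\dots$, and let $\tilde r_t=r_t-\frac12\mathbf1$. Let $S_t$ be the assigned set and $a_t$ the leader's assigned arm. Define
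$$p_t(i)=\frac{\mathbf1\{t\text{ ordinary},\,i\in S_t\}}{(1-2\varepsilon)x_i}\,\tilde r_t(i),$$
$$d_t(i)=\frac{m\,\mathbf1\{t\text{ ordinary},\,a_t=i\}}{(1-2\varepsilon)x_i}\,\tilde r_t(i),\qquad q_t(i)=\frac{m\,\mathbf1\{t\text{ test},\,a_t=i\}}{\varepsilon x_i}\,\tilde r_t(i).$$
Each has mean $\tilde r_t$. Let $P_t,D_t,Q_t$ be their partial sums. The leader knows $D_t$ and $Q_t$, while $P_t$ pools the observations of all players.

**Steering.** An *opportunity* $i\to i'$ is a steering round in which $i'$ immediately follows $i$ in the random order, $a_t=i$, and $i'\notin S_t$. At most one opportunity occurs per round.

The adjacency has probability $1/K$. Given adjacency, the two intervals overlap modulo 1 in length $(x_i+x_{i'}-1)_+$. So the opportunity has probability
$$o_{ii'}=\frac{\varepsilon\min(x_i,1-x_{i'})}{mK}.$$
At this opportunity the leader plays $i'$ with probability $\min(1,\pi_{ii'}/o_{ii'})$, where
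$$\pi_{ii'}=\kappa\,c_{ii'}\big(D_{t-1}(i')-D_{t-1}(i)\big)_+.$$
This causes no collision.

**Stopping.** Let $L=\lceil KW/(\varepsilon V)\rceil$. The phase ends at the first round $\tau$ at which one of the following holds, and is named after the first that applies.

- It is *triggered* if $\|Q_\tau\|\ge2\theta$.
- It is *capped* if $\tau=L$.
- It is *cut* if it reaches a deadline fixed at the start of the epoch. Until Section 5, the deadline is the end of the game.

The next state is
$$G'=G+P_\tau+Z,\qquad Z_i=W/x_i.$$
In the analysis, $G'$ is defined by this formula even if the game ends first.

### Exchange

A player may *post* one message $M$ on each outgoing link. If that link is drawn and $g_t(M)=1$, the sender plays the receiver's assigned arm, as computed in the sender's current epoch.

A receiver *hears* a round on an incoming link if that link is drawn and its own reward is 1. It *accepts* $M$ when $g_t(M)=0$ in each of the last $h$ rounds heard on that link. Every message carries its type and epoch number. Repeated or irrelevant messages are ignored, and ties are broken arbitrarily.

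The exchange runs as follows.

1. The leader posts to every follower a REQUEST giving the time interval of the learning phase.
2. On accepting it, follower $j$ posts $\mathrm{DATA}_j$. For each arm, this gives the sum of $2Y-1$ over the ordinary rounds of that interval in which $j$ played that arm.
3. After accepting all the data, the leader replaces its posts by an UPDATE. This contains the $K$ totals over all players, which determine $G'$.
4. On accepting the UPDATE, a follower withdraws its post and moves to the next epoch.
5. The leader *marks* $j$ when it hears a round on $j\to1$ with $g_t(\mathrm{DATA}_j)=1$, after having accepted $\mathrm{DATA}_j$. When all followers are marked, it withdraws its posts and starts the next epoch.

## 4. Analysis

### Communication

Call an acceptance *false* if the message has never been posted on that link.

Fix a link and a message $M$ not yet posted on it. When that link is drawn, the actions depend on $g_t$ only through its value at the posted message, if there is one. By pairwise independence, $g_t(M)$ is a fair bit even given the past and the fact that the round is heard. A union bound over links, messages and starting rounds gives
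$$\Pr(\text{some false acceptance})\le2mT\,2^{\ell-h}\le T^{-3}.\tag4$$

We analyze the *ideal* execution, in which false acceptances are suppressed. It agrees with the real execution outside the event in (4).

In the ideal execution, a mark proves that the follower has withdrawn its post, since otherwise it would have collided with the leader. So when a learning phase starts, all players have the same state and nothing is posted.

**Lemma 5.** Given the history at the start of an exchange,
$$\mathbb E\sum_{t\in\text{exchange}}\langle x,r_t\rangle\le W.$$

*Proof.* List the $4(m-1)$ tasks in this order: acceptances of REQUEST, acceptances of DATA, acceptances of UPDATE, and marks. In each round, consider the first unfinished task. Its receiver is still in the old epoch. If it is an acceptance task, the sender is also in the old epoch and is posting the required message $M$.

Call the round *useful* if it is heard on the task's link and $g_t(M)=0$. For a mark, require $g_t(\mathrm{DATA}_j)=1$ instead. During an acceptance task, every round heard on its link is useful. So each task ends within $h$ useful rounds, and there are at most $4mh$ useful rounds in total.

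The required link and parity occur with probability at least $1/(4m)$. In that case every player plays its assigned arm. The receiver is assigned arm $i$ with probability $x_i/m$, and the other players of the old epoch then avoid $i$. At most $m-1$ players are in the new epoch. They use an independent seed, so they all avoid $i$ with probability at least $1-(m-1)/m=1/m$.

The round is therefore useful with conditional probability at least $\langle x,r_t\rangle/(4m^3)$. Summing over rounds gives the bound $4m^3\cdot4mh=W$. ∎

### One epoch

Let $u^*$ be the indicator of an $m$-set, and put
$$u=\Big(1-\frac1T\Big)u^*+\frac m{KT}\mathbf1.$$
Replacing $u^*$ by $u$ lowers the benchmark by at most $m$. Also $z(u_i)\ge\gamma$ for all $i$. So $F(G)=\Phi(G)-\langle u,G\rangle$ satisfies
$$F(0)\le\lambda\max_{\mathcal X}f,\qquad F(G)\ge-\Psi(u)\ge-2\beta K\log(KT).\tag5$$

**Lemma 6.** Let $\mathrm{Reg}$ be the sum of $\langle u,r_t\rangle-\sum_jY_{t,j}$ over an epoch, including its exchange. Given the history at the start of the epoch,
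$$\mathbb E\big[\mathrm{Reg}+F(G')-F(G)\big]\le\frac{1+24\varepsilon}8\,V\,\mathbb E\tau+2KW\Pr(\text{cut}).$$

*Proof.* Define $p_t,d_t,q_t$ by their formulas for all rounds up to the cap or the deadline, whichever is earlier, even after $\tau$. They are functions of the tape and are independent across rounds.

**Step 1: concentration.** Each $\xi\in\{p_t,d_t,q_t\}$ satisfies
$$\|\xi\|\le\frac m{\varepsilon\sqrt\beta}\le1,\qquad\mathbb E\|\xi\|^2\le\frac{mV}{4\varepsilon},$$
by $w_i\le x_i^2/\beta$ and (3). For the pooled estimate we have the sharper bound
$$\mathbb E\|p_t\|^2\le\frac V{4(1-2\varepsilon)}.\tag6$$

Since $LV\le2KW/\varepsilon$, inequality (1) applies to $H^{1/2}(p_t-q_t)$ and to $H^{1/2}(d_t-q_t)$, with $c=2$ and $\sigma^2=2mKW/\varepsilon^2$. For large $C$, the event
$$\mathcal E=\{\|P_t-Q_t\|\le\theta\text{ and }\|D_t-Q_t\|\le\theta\text{ for all }t\}$$
has probability at least $1-T^{-20}$.

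For $t\le\tau$ we have $\|Q_t\|\le2\theta+1$. So on $\mathcal E$,
$$\|P_t\|,\|D_t\|\le4\theta\ \text{ for }t\le\tau,\qquad\|P_\tau\|\ge\theta\ \text{ if the phase is triggered}.\tag7$$

Because $x_i>\gamma$, all entries of $P_t$, $D_t$ and $Z$ are at most $T^3$ in absolute value. Every random quantity below is therefore at most $T^8$ in absolute value. Using an inequality that holds only on $\mathcal E$ thus costs at most 1 in expectation.

**Step 2: the gain from steering.** On $\mathcal E$, for $t\le\tau$,
$$\pi_{ii'}\le\kappa\sqrt{c_{ii'}}\,\|D_{t-1}\|\le\frac{8\theta\min(z_i,z_{i'})}{\sqrt\beta}\le o_{ii'}.$$
Here we used $c_{ii'}\le\min(w_i,w_{i'})$.

Whenever these inequalities hold, steering moves probability $\pi_{ii'}$ from $i$ to $i'$. The net change of the marginals is $\kappa HD_{t-1}$. So the expected reward of the learning phase is at least
$$\mathbb E\sum_{t\le\tau}\langle x+\kappa HD_{t-1},r_t\rangle-1.\tag8$$

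Now condition on the types of all rounds and on the assignment seeds of the test rounds. This determines $\tau$. Under this conditioning, $p_s$ and $d_s$ both have mean $\tilde r_s/(1-2\varepsilon)$ if $s$ is ordinary, and both vanish otherwise. Hence
$$\mathbb E\big[\mathbf1\{t\le\tau\}(D_{t-1}-P_{t-1})\big]=0.$$
The rewards are fixed, so we may replace $D$ by $P$ in (8). This is why the larger variance of the leader's estimates does not enter the leading term.

Next,
$$\|P_t\|^2-\|P_{t-1}\|^2=2\langle HP_{t-1},p_t\rangle+\|p_t\|^2.$$
Sum this up to the stopping time $\tau$. Using $H\mathbf1=0$ and (6), we get
$$\mathbb E\sum_{t\le\tau}\langle HP_{t-1},r_t\rangle\ge\frac12\mathbb E\|P_\tau\|^2-\frac{V\,\mathbb E\tau}{8(1-2\varepsilon)}.$$
Since $u-x\perp\mathbf1$, optional stopping also gives
$$\mathbb E\sum_{t\le\tau}\langle u-x,r_t\rangle=\mathbb E\langle u-x,P_\tau\rangle.$$

During the exchange the players earn at least zero. Since $r_t(i)\le\langle x,r_t\rangle/x_i$, Lemma 5 shows that $u$ earns at most $\langle u,Z\rangle$ in expectation. Altogether,
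$$\mathbb E\,\mathrm{Reg}\le\mathbb E\langle u-x,P_\tau\rangle+\langle u,Z\rangle-\frac\kappa2\mathbb E\|P_\tau\|^2+\frac{\kappa V\,\mathbb E\tau}{8(1-2\varepsilon)}+1.\tag9$$

**Step 3: the potential.** We have $\langle x,Z\rangle=KW$ and $\|Z\|^2\le KW^2/\beta\le\varepsilon W\le\theta^2$. So on $\mathcal E$ we have $\|P_\tau+Z\|\le5\theta$, and Lemma 4 applies. Combine it with
$$\|P_\tau+Z\|^2\le(1+\varepsilon)\|P_\tau\|^2+(1+1/\varepsilon)\|Z\|^2.$$
This gives
$$\mathbb E[F(G')-F(G)]\le\mathbb E\langle x-u,P_\tau\rangle+KW-\langle u,Z\rangle+\frac{1+3\varepsilon}2\mathbb E\|P_\tau\|^2+W+1.\tag{10}$$

**Step 4: paying for the exchange.** The right sides of (9) and (10) sum to
$$\frac{\kappa V\,\mathbb E\tau}{8(1-2\varepsilon)}+\Big[KW+W+2-\frac\varepsilon2\mathbb E\|P_\tau\|^2\Big].$$
By (7) and $\varepsilon\theta^2/2\ge2KW$,
$$\frac\varepsilon2\mathbb E\|P_\tau\|^2\ge2KW\Pr(\text{triggered})-1.$$
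So the bracket is at most $2KW\big(\Pr(\text{capped})+\Pr(\text{cut})\big)$.

In a capped phase, $2KW\le2\varepsilon V\tau$. Finally, $\kappa/(1-2\varepsilon)+16\varepsilon\le1+24\varepsilon$. ∎

### Summing over epochs

There are at most $T$ epochs, and at most one is cut. By Lemma 6 and (5), the regret is at most
$$\lambda\max f+(1+24\varepsilon)\frac T8\max V+O(\beta K\log T).$$

- For $\phi_1$, concavity gives $\max f=\sqrt{mk}$, so $\max V=4\sqrt{mk}/\lambda$. Take $\lambda=\sqrt{T/2}$.
- For $\phi_2$, we have $\max f\le k\log(eK/k)$ and $V=k/\lambda$. Take $\lambda=\sqrt{T/(8\log(eK/k))}$.

With the better of the two choices, the regret is at most
$$(1+24\varepsilon)\mathcal R+O(B/\varepsilon^4).\tag{11}$$

## 5. Adapting to stochastic rewards

Take $\phi=\phi_1$ and $\varepsilon=1/10$. In an epoch preceded by $n-1$ learning rounds, use $\lambda=\sqrt n$. Cut its learning phase after $n$ rounds or at the end of the game, whichever is earlier. The followers know $n$ from the REQUEST messages.

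Every cut phase, except possibly the last, doubles $n$. So there are $O(\log T)$ cut phases.

Lemma 6 applies with the current $\lambda$. It remains to account for the subsequent increase of $\lambda$ by
$$\delta=\sqrt{n+\tau}-\sqrt n\le\frac{\tau}{2\lambda}.$$
From $|\phi_1'|\le1/(2\phi_1)$ we get $\|\nabla f(x)\|^2\le f(x)/\lambda=V/4$. Since $\tau\le\min(n,L)$, it follows that
$$\|\delta\nabla f(x)\|^2\le\tau V/16\le\theta^2.$$

Let $v=P_\tau+Z$, and let $x'$ be the maximizer for $G'$ and $\lambda+\delta$. Concavity of $f$ and optimality of $x'$ give
$$J_{v+\delta\nabla f(x)}(x')\ge J_v(x')+\delta\big(f(x')-f(x)\big)\ge0.$$
On $\mathcal E$, Lemma 4 then gives $x_i'\le2x_i$ and $1-x_i'\le2(1-x_i)$. Hence $f(x')\le2f(x)$. Changing $\lambda$ therefore raises $\Phi(G')$ by at most $\delta f(x')\le\tau V/4$. The failures of $\mathcal E$ contribute at most 1 in expectation over the whole game.

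Let $x^{(n)}$ be the vector used in the $n$-th learning round. In that round $\lambda\ge\sqrt{n/2}$, so $V\le6f(x^{(n)})/\sqrt n$. Summing over epochs, the regret against any $u^*$ is at most
$$6\,\mathbb E\sum_n\frac{f(x^{(n)})}{\sqrt n}+O(B).\tag{12}$$
Since $f\le\sqrt{mk}$, this is $O(\sqrt{mkT}+B)$.

Now let the rewards be i.i.d., and let $u^*$ indicate the $m$ arms of largest mean. Write $\bar R$ for the expected regret against $u^*$, and put $y_n=\sum_i|x_i^{(n)}-u_i^*|$.

Every round has nonnegative expected regret. If the $n$-th learning round is ordinary, its expected regret is at least $\Delta y_n/2$. Hence
$$\bar R\ge\frac\Delta4\,\mathbb E\sum_ny_n.$$
Also $f(x^{(n)})\le\sqrt{Ky_n}$, and
$$6\sqrt{\frac{Ky_n}n}\le\frac{\Delta y_n}8+\frac{72K}{\Delta n}.$$
Averaging (12) over the rewards gives
$$\bar R\le\frac{\bar R}2+\frac{72K(1+\log T)}\Delta+O(B).$$
This proves both bounds of Theorem 3 for the ideal execution with labels and a shared tape.

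## 6. Removing labels and shared randomness

Call a round *live* if some arm has reward 1. Other rounds cause no regret. A *success* of a player is a round in which it receives 1. We add a start-up stage that ends within $O(B/m)$ live rounds.

### The start-up stage

Put $N=T^{10}$ and $b=32mK$. Define
$$s_1=\lceil CKm^2\log T\rceil,\quad s_2=2bs_1,\quad s_3=\lceil CK(ms_1)^2\log T\rceil,\quad s_4=2bs_3,\quad s_5=2bs_4.$$
Then $s_1\le T$, $s_3\ge4bs_2$ and $mbs_5=O(B)$.

The program contains the following fixed objects, all known to the adversary:

- *address words* $c_\nu\in[K]^T$, for $\nu\in[N^2]$;
- *reply words* $c_{\nu,\mu}\in[K]^T$, for $\nu\in[N^2]$ and $\mu\in[N]$;
- tapes $\omega_\mu$, for $\mu\in[N]$.

A success on arm $i$ in round $t$ *hits* a word $c$ if $c(t)=i$. A word is *$\rho$-low* on $s$ successes if at most $(1-\rho/4)s/K$ of them hit it.

Player $j$ privately draws a uniform *address* $\nu_j\in[N^2]$ and a uniform *name* $\mu_j\in[N]$. The index $j$ is used only in the analysis. In each start-up round, the player plays a uniform arm with probability $1-1/m$. Otherwise it plays $c(t)$, where $c$ is its current word. Initially $c=c_{\nu_j}$.

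The player counts its own successes and acts as follows.

1. At success $s_1$, it forms the list $\mathcal L_j$ of the $s_1$ addresses whose words have the fewest hits. Ties are broken by index.
2. After success $s_2$, its word is $c_{\nu,\mu_j}$, with $\nu$ drawn uniformly from $\mathcal L_j$ in each round.
3. At success $s_3$, it decodes a set of names. This consists of $\mu_j$ and every $\mu$ for which $c_{\nu_j,\mu}$ is $1/(ms_1)$-low on its $s_3$ successes. Its label is the rank of $\mu_j$ in this set. Its tape is the one indexed by the smallest name.
4. It joins the protocol of Section 3 after success $s_4$ if it is a follower, and after success $s_5$ if it is the leader.

The adversary can place fake addresses on a list by zeroing rewards along their words. The reply step removes the fakes, because the adversary does not know which addresses to answer.

Define four kinds of *fault*.

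- **F1.** Two addresses coincide, or two names coincide.
- **F2.** For some $l\le5$, a player still in start-up has fewer than $s_l$ successes after $bs_l$ live rounds.
- **F3.** In step 1, another player's address word is not $1/m$-low.
- **F4.** In step 3, a player decodes a set other than the true set of names.

We stop the analysis at the first fault, so behavior after a fault may be defined arbitrarily. Before a fault, every player reaches $s_l$ successes before any player reaches $s_{l+1}$, because $s_{l+1}>bs_l$.

### Two estimates

**The success clock.** Fix a rewarding arm in a live round, and a player in start-up. That player chooses the arm with probability at least $(1-1/m)/K$. Each other start-up player avoids it with probability at least $(1-1/m)^2$.

In the ideal execution with a random tape, followers who have already joined play according to $x(0)$. They all avoid the arm with probability at least $1-(m-1)/K\ge1/m$.

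Since $(1-1/m)^{2m}\ge1/16$, the conditional probability of success is at least $1/(16mK)=2/b$, whatever the words are. By Chernoff's bound, F2 occurs for a given player and a given $l$ with probability at most
$$e^{-s_l/4}.\tag{13}$$

**Detecting a word.** Consider a word $c$ with independent uniform symbols, revealed one round at a time, and a listener who does not use it. If nobody uses $c$ in round $t$, then a success of the listener hits $c$ with conditional probability $1/K$.

Suppose instead that exactly one other player uses $c$, with probability $\rho$. Let $a$ be the listener's success probability when that player is absent.

- Given that $c$ is used, the success probability is $(1-1/K)a$, and a hit is impossible.
- Given that $c$ is not used, the success probability is at most $a$, and a success is a hit with probability $1/K$.

So, given a success, $c$ was used with probability at least $\rho(1-1/K)\ge\rho/2$. The success is therefore a hit with probability at most $(1-\rho/2)/K$.

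Apply (1) to the centered hit indicators of the first $s$ successes, with $\sigma^2=s/K$ and deviation $\rho s/(8K)$. Except with probability
$$2\exp\big(-\rho^2s/(192K)\big),\tag{14}$$
the following statements hold.

- If nobody uses the word, it is not $\rho$-low.
- If it is used with probability $\rho$ in the rounds of at least $3s/4$ of these successes, and is unused in the others, it is $\rho$-low.

For $(\rho,s)=(1/m,s_1)$ and for $(\rho,s)=(1/(ms_1),s_3)$, the bound (14) is at most $2T^{-C/192}$.

### Fixing the address words

Draw the address words independently and uniformly. We need two properties.

**(a)** *On any $s_1$ round–arm pairs with distinct rounds, fewer than $s_1$ address words are $1/m$-low.*

For fixed pairs, the words are low independently, each with probability at most $2T^{-C/192}$. So (a) fails with probability at most
$$\big(KT\cdot N^2\cdot2T^{-C/192}\big)^{s_1}<\tfrac12.$$

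Call F1, F3, and F2 with $l=1$ the *early* faults. They are decided within $bs_1$ live rounds, before any reply word or tape is used.

**(b)** *For every binary reward sequence, the probability of an early fault, over the private randomness, is at most $2T^{-3}$.*

Fix the rewards. By (13), (14) and $\Pr(\mathrm{F1})\le m^2/N$, this probability averages at most $T^{-3}$ over the address words. Early faults depend only on the words of the addresses actually drawn. Changing one word therefore changes the probability by at most $m/N^2$.

By McDiarmid's inequality, the probability exceeds $2T^{-3}$ for at most a fraction $\exp(-2T^{-6}N^2/m^2)\le e^{-T^{12}}$ of the choices of words. There are only $2^{KT}$ reward sequences, so some choice satisfies both (a) and (b). Fix such a choice.

In the absence of an early fault, each list now contains the addresses of all the other players.

### Random reply words and tapes

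Draw the reply words and tapes independently at random, and consider the ideal execution.

Suppose player $j$ decodes before any fault, and let $\mu\ne\mu_j$. If $\mu$ is not a player's name, nobody has used $c_{\nu_j,\mu}$.

If $\mu=\mu_{j'}$, only $j'$ uses this word. It does so with probability $1/(ms_1)$ in every round after its success $s_2$. That success occurs within $bs_2\le s_3/4$ live rounds, and $j'$ does not leave start-up before $j$ decodes. So (14) applies in both cases.

A union bound over the at most $mN$ relevant words, together with (13) and (b), shows that the total fault probability is at most $3T^{-3}$.

Without a fault, the players obtain distinct labels and the same tape, and all followers join before the leader. The benchmark earns at most $mbs_5=O(B)$ before the leader joins or the game ends.

The leader's joining time is a stopping time. Given the past, the rest of the tape is fresh, and so are the remaining rewards in the i.i.d. case. Sections 4 and 5 therefore apply from that time. The proof of (4) also covers the period in which only some players have joined, since start-up players ignore $g_t$.

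Let $\Gamma\in[0,mT]$ be the total reward in the real execution after the leader joins. Set $\Gamma=0$ if there is a fault or the leader never joins. The true total reward is at least $\Gamma$. Faults and false acceptances cost $O(mT\cdot T^{-3})$ in expectation.

Thus, with random reply words and tapes, the bounds of Sections 4 and 5 hold for the whole game with an extra $O(B)$, even when only $\Gamma$ is counted as reward.

### Fixing the reply words and tapes

Fix the rewards. Let $\bar\Gamma$ be the expectation of $\Gamma$ over the private randomness, viewed as a function of the reply words and tapes.

Given the private randomness, $\Gamma$ depends only on:

- the words $c_{\nu_j,\mu}$, for all $j$ and $\mu$;
- the words $c_{\nu,\mu_j}$ with $\nu\in\mathcal L_j$;
- the tape of the smallest name.

Here $\mathcal L_j$ is the list obtained by running the first $bs_1$ live rounds, and is empty if it has not been formed by then. These lists do not depend on names, reply words or tapes.

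Put $e_\nu=\sum_j\Pr(\nu\in\mathcal L_j)$. Then $e_\nu\le m$ and $\sum_\nu e_\nu\le ms_1$. Changing $c_{\nu,\mu}$ changes $\bar\Gamma$ by at most $mT(m/N^2+e_\nu/N)$. Changing one tape changes it by at most $mT\cdot m/N$. The squares of these bounds sum to at most
$$(mT)^2\Big(\frac{2m^2}N+\frac{2m^2s_1}N+\frac{m^2}N\Big)\le5T^{-3}.$$

By McDiarmid's inequality, $\bar\Gamma$ falls more than 1 below its mean with probability at most $\exp(-2T^3/5)<2^{-KT}$. So one choice of reply words and tapes loses at most 1 on every binary reward sequence. Fix it.

The resulting protocol is symmetric and uses only private randomness. Theorem 1 follows from (11), with $\varepsilon$ replaced by $\varepsilon/24$. Theorem 3 follows from Section 5. ∎

## 7. Proof of Corollary 2

If $T\ge K^{33}$, then $B\le T^{16/33}\log^3T$. Theorem 1 with $\varepsilon=1$ gives the two upper bounds. Taking $\varepsilon=1/\log T$ gives the upper bound with the sharp constant.

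It remains to prove the lower bounds for a centralized learner. These arguments are standard and are included for completeness.

**Case $m\le K/2$.** Make each arm *good* independently with probability $\pi=m/K\le1/2$. Rewards are independent Bernoulli variables, with mean $\frac12+\delta$ on good arms and $\frac12$ on the others. Take $\delta=0.03\sqrt{K/(mT)}$.

Let $a_i$ and $b_i$ be the expected numbers of pulls of arm $i$ given that it is good and bad, respectively. Then $\sum_i(\pi a_i+(1-\pi)b_i)=mT$, so $\sum_ib_i\le2mT$. The chain rule and Pinsker's inequality give $a_i-b_i\le\delta T\sqrt{2b_i}$. Hence
$$\sum_ia_i=mT+(1-\pi)\sum_i(a_i-b_i)\le mT+2\delta T\sqrt{mKT}.$$
The expected number of pulls of good arms is therefore $\pi\sum_ia_i\le0.56\,mT$.

The number $X$ of good arms has mean $m$ and variance at most $m$. So $\mathbb E\min(X,m)\ge m-\sqrt m/2\ge0.64\,m$. The regret is at least $0.08\,\delta mT=\Omega(\sqrt{mKT})$.

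**Case $m>K/2$.** Let all rewards be independent fair bits, so that every learner earns $mT/2$ in expectation. Form $k$ disjoint groups of $q=\lfloor K/k\rfloor\ge2$ arms. Compare with the $m$-set that omits the worst arm of each group.

By symmetry, the regret is at least $k$ times the expected maximum of $q$ independent centered $\mathrm{Bin}(T,\frac12)$ variables. This expected maximum is $\Omega(\sqrt T)$ for all $q\ge2$. As $q\to\infty$, it is at least $(1-o(1))\sqrt{(T/2)\log q}$. This follows from the Gaussian tail estimate and the Berry–Esseen theorem, whose error $O(T^{-1/2})$ is $o(1/q)$. Both remaining lower bounds follow. ∎
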